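\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{question}{Question}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Draw}{\textnormal{\textsf{Draw}}}
\newcommand{\Pre}{\textnormal{\textsf{PreProcess}}}
\newcommand{\Refresh}{\textnormal{\textsf{Refresh}}}
\newcommand{\load}{\mathrm{load}}

\title{Fully Dynamic Maximal Independent Set Queries\\ in Sublinear Time against Adaptive Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Onak, Schieber and Solomon [SODA'19] showed that a maximal independent set (MIS) of a dynamic $n$-vertex graph can be maintained in time sublinear in $n$. Their algorithm and its polylogarithmic successors need an oblivious adversary. Against an adaptive adversary, a combinatorial algorithm that writes down the MIS after every update needs $n^{1-o(1)}$ time under the Boolean matrix multiplication hypothesis [Bernstein et al., SODA'26]. Even if the MIS is accessed only through membership queries, the best known bound is $O(\min\{\Delta,\sqrt m\})$ per operation [Gupta and Khan, 2018], which is linear in $n$ on dense graphs.

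\medskip
We give the first truly sublinear algorithm against an adaptive adversary. It supports edge updates and membership queries in $\Ot(\min\{n^{4/5},m^{4/9}\})$ amortized time. It is combinatorial, it never errs, and the adversary may see all of its past random choices. If updates arrive in batches of size $\tau\ge\sqrt n$, it also outputs an explicit MIS after each batch in $\Ot((n^2/\tau)^{2/3})$ amortized time per update. The main tool is a new form of sample-and-prune, in which one precomputed family of adjacency lists finds the residual graph of a \emph{fresh} random sample. Its analysis uses a Markov chain for the hard-core model and does not need the chain to mix.
\end{abstract}

\section{Introduction}

Computing a maximal independent set (MIS) is a basic way to break symmetry in a graph, and it has been central to parallel and distributed computing since the work of Luby~\cite{Luby86} and Linial~\cite{Linial87}. We consider the problem in a \emph{dynamic graph}: a sequence $G_0,G_1,\ldots$ of graphs on $n$ fixed vertices, where $G_0$ is empty and consecutive graphs differ in one edge. We write $m$ for the current number of edges and $\Delta$ for a bound on the degrees.

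The study of dynamic MIS began with Censor-Hillel, Haramaty and Karnin~\cite{CHK16}. Assadi, Onak, Schieber and Solomon~\cite{AOSS18} gave a deterministic algorithm with amortized update time $O(\min\{\Delta,m^{3/4}\})$, and the exponent $3/4$ was soon lowered to $2/3$~\cite{GK18,DZ18}. On dense graphs these bounds are linear in $n$. In a second paper, Assadi et al.~\cite{AOSS19} asked whether $o(n)$ time is always possible, and obtained $\Ot(\min\{\sqrt n,m^{1/3}\})$ with randomization.\footnote{The notation $\Ot$ hides factors polynomial in $\log n$.} Polylogarithmic bounds followed~\cite{BDHSS19,CZ19}.

These sublinear algorithms assume an \emph{oblivious} adversary, who fixes the updates in advance. They give no time guarantee when updates depend on earlier answers, as they usually do when a dynamic algorithm is used as a subroutine. An adversary with this power is called \emph{adaptive}. For the two other classical symmetry-breaking problems, truly sublinear bounds against adaptive adversaries are now known: see~\cite{BBKS25,CKS26} for maximal matching and~\cite{BRW25,AY26,GH26} for $(\Delta+1)$-coloring. For MIS, Chen, Fan and Zhang~\cite{CFZ26} recently obtained $\Ot(m^{5/8})$, which does not help on dense graphs.

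There is a reason for this. Bernstein, Bhattacharya, Fischer, Kiss and Saranurak~\cite{BBFKS26} proved that, under the combinatorial Boolean matrix multiplication (BMM) hypothesis, every combinatorial algorithm that maintains an MIS against an adaptive adversary has amortized update time $n^{1-o(1)}$. In terms of edges this is $m^{1/2-o(1)}$. Their reduction reads the MIS after every update, so it concerns algorithms that maintain the set \emph{explicitly}.

The other standard way to access a dynamic MIS is through \emph{membership queries}. Here one asks whether a given vertex is in the MIS, and all answers between two consecutive updates must agree with a single MIS of the current graph. Gupta and Khan~\cite{GK18} gave a deterministic algorithm in this model with $O(\min\{\Delta,\sqrt m\})$ time per update and query. This is at the same barrier of $n$, or $\sqrt m$, and to our knowledge no polynomial improvement against an adaptive adversary is known. So the question of~\cite{AOSS19} has remained open for adaptive adversaries in the following form.

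\begin{question}\label{q:main}
Can a dynamic MIS be updated and queried in $O(n^{1-\eps})$ time per operation against an adaptive adversary, for some constant $\eps>0$?
\end{question}

\subsection{Our contribution}

We answer Question~\ref{q:main} positively.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, starting from an empty graph on $n$ vertices, supports edge insertions, edge deletions and MIS membership queries in $\Ot(\min\{n^{4/5},m^{4/9}\})$ amortized time per operation against an adaptive adversary. Its answers are always correct. The time bound holds in expectation, and with high probability on sequences of polynomial length.
\end{theorem}

The algorithm uses no matrix multiplication. Together with~\cite{BBFKS26}, the theorem therefore shows that, under the combinatorial BMM hypothesis, query access to a dynamic MIS is polynomially cheaper than explicit access for combinatorial algorithms. There is also a tradeoff: for any $0<\eps\le1$, update time $\Ot(n^{\eps})$ gives query time $\Ot(n^{1-\eps/4})$ (Theorem~\ref{thm:tradeoff}).

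The same algorithm produces \emph{explicit} solutions in sublinear time per update, if they are requested only after batches of updates.

\begin{theorem}\label{thm:batch}
Let $\sqrt n\le\tau\le n^2$, and suppose an adaptive adversary presents the updates in batches of size $\tau$. An MIS can be output explicitly after every batch in $\Ot((n^2/\tau)^{2/3})$ amortized time per update, with the same guarantees as in Theorem~\ref{thm:main}.
\end{theorem}

On dense graphs the previous bound was $O(\min\{n,n^2/\tau\})$, obtained by processing the updates one at a time or by recomputing after each batch. Theorem~\ref{thm:batch} improves it polynomially whenever $n^{1/2+\eps}\le\tau\le n^{2-\eps}$. For $\tau=n$ it gives $\Ot(n^{2/3})$ in place of $O(n)$.

\paragraph{Techniques.}
We start from the sample-and-prune approach of~\cite{AOSS19}. Sample about $\sigma$ vertices, take a greedy MIS $P$ of the sample, and remove $P$ and its neighbors. The residual graph has only $\Ot(n^2/\sigma)$ edges, but the direct way to \emph{find} them reads the whole graph. Against an oblivious adversary this cost is spread over the roughly $(n/\sigma)^2$ updates that pass before an update has both endpoints in the sample. An adaptive adversary who knows $P$ destroys it with one insertion.

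We therefore draw a new $P$ after every update, at a cost of $\Ot(\sigma^2)$. The difficulty is that we now need the residual graph of a set that did not exist at preprocessing time. Our main technical result, Theorem~\ref{thm:lists}, resolves this for every graph. It assigns each edge to an endpoint once, and constructs a distribution of independent sets $P$ with two properties. First, $P$ is contained in a fresh random sample of $\Ot(\sigma)$ vertices. Second, with constant probability only $\Ot(n^2/\sigma)$ edges are assigned to the residual vertices.

The assignment and the distribution have to be found together. For example, take a complete multipartite graph with a constant number of equal parts. The residual is essentially one of the parts, and under any assignment all parts but one receive $\Omega(n^2)$ edges. We use a local search that raises the sampling rate of vertices that often survive and lowers the rate of their neighbors. Each such step can undo earlier ones, so the main issue is termination. We prove it by comparing the distribution of the current independent set with a hard-core measure.

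Several ingredients have precedents. Answering queries by lazy greedy choices is due to Gupta and Khan~\cite{GK18}. Describing a sparse vertex set by a few vertices whose neighborhoods are removed is the idea of the Kleitman--Winston container method~\cite{KW82}. Our union bound over transcripts is in the spirit of analyses of the algorithmic Lov\'asz local lemma~\cite{MT10,HV15}, and related arguments were used for dynamic coloring in~\cite{AY26}. Liu et al.~\cite{LMRRW24} showed in other settings that Glauber dynamics can be useful before it mixes.

\paragraph{What we do not prove.}
We do not improve the bounds for maintaining an explicit MIS after every single update. Unlike the algorithm of~\cite{GK18}, ours is randomized and amortized, and its MIS may change completely after an update. As in~\cite{GK18}, the MIS that explains the answers may depend on the order of the queries. We do not know whether the exponent $4/5$ is optimal.

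\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
For a graph $G$, $N_G(v)$ is the set of neighbors of $v$, and $G[C]$ is the subgraph induced by $C$. The \emph{residual} $U_G(P)$ of a vertex set $P$ consists of the vertices that are not in $P$ and have no neighbor in $P$. Edges and adjacency lists are kept in balanced search trees, so changing or testing an edge takes $O(\log n)$ time. Amortized bounds exclude an initialization cost of $\Ot(n)$.

\paragraph{The adversary.}
The adversary chooses each operation after seeing the entire state and all earlier random choices of the algorithm. It does not see future random choices. The answers given while the graph is $G_t$ are \emph{correct} if some MIS of $G_t$ contains every vertex answered ``yes'' and no vertex answered ``no''.

\paragraph{Probability.}
We assume that $n$ exceeds a suitable constant, and set
\[
b:=\lceil c_0\ln n\rceil
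\]
for a large constant $c_0\ge36$. All our failure probabilities have the form $n^{O(1)}e^{-\Omega(b)}$. They are therefore at most $n^{-c}$ for any desired constant $c\ge 2$, once $c_0$ is large enough. This is what ``with high probability'' means below.

We use two standard Chernoff bounds for a sum $Y$ of independent $[0,1]$-valued variables with mean $\mu$:
\begin{equation}\label{eq:chernoff}
\Pr(Y\ge a)\le2^{-a}\ \text{ for } a\ge6\mu,
\qquad\qquad
\Pr(Y\le\mu/2)\le e^{-\mu/8}.
\end{equation}
As usual, we sample the entries of an array independently at a common rate by drawing geometric gaps. This takes $\Ot(1)$ time plus $\Ot(1)$ per sampled entry, and it can be stopped as soon as the sample is too large.

\subsection{A Deterministic Algorithm for Answering Queries}

Queries are cheap once we have a small independent set whose residual edges are easy to find.

\begin{lemma}\label{lem:query}
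Let $P$ be an independent set of an $n$-vertex graph $G$. Suppose that every vertex $v$ has a list $L(v)$ of distinct vertices, and that $u\in L(v)$ or $v\in L(u)$ for every edge $(u,v)$. Given numbers $d,B\ge0$, a deterministic algorithm answers any $q$ queries online and correctly in $\Ot(q+n^2)$ total time. If moreover
\begin{equation}\label{eq:budget}
\sum_{v\in U_G(P)}\max\{|L(v)|-d,\,0\}\le B,
\end{equation}
then its total time is $\Ot\big(q(|P|+d+1)+\min\{q^2,B\}\big)$.
\end{lemma}

\begin{proof}
We keep a set $A$ of accepted vertices, initially empty. A repeated query gets its stored answer. For a new query $v$, answer yes if $v\in P$, and no if $v$ has a neighbor in $P$. This takes $\Ot(|P|+1)$ time. Otherwise $v\in U_G(P)$. Answer no if $v$ has a neighbor in $A$, and otherwise add $v$ to $A$ and answer yes.

The set $P\cup A$ is always independent, and each vertex answered no has a neighbor in it. So any MIS containing the final set $P\cup A$ agrees with all answers.

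It remains to decide whether $v$ has a neighbor in $A$. For the first $\lfloor\sqrt B\rfloor$ queries, test $v$ against every member of $A$. This costs $\Ot(\min\{q^2,B,n^2\})$ in total. If more queries arrive, switch to the lists. Each member $u$ of $A$, present or future, scans $L(u)$ once and marks the entries that are its neighbors in $G$. A queried vertex $v$ then has a neighbor in $A$ exactly when $v$ is marked or $L(v)$ contains a neighbor of $v$ that lies in $A$.

Only lists of queried vertices in $U_G(P)$ are scanned, each at most twice. This always costs $\Ot(n^2)$. Under~\eqref{eq:budget} it costs $\Ot(qd+B)$, and it happens only when $q^2>B$.
\end{proof}

\subsection{The Sample-and-Prune Technique}

The following lemma is the basis of~\cite{AOSS19} and goes back to~\cite{KMVV13,ACGMW15,K18}. We state it for comparison only.

\begin{lemma}[{\cite[Lemma 2.2]{AOSS19}}]\label{lem:prune}
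Sample each vertex of an $n$-vertex graph $G$ independently with probability $p$, and let $P$ be the lexicographically first MIS of the sampled subgraph. With probability at least $1-n^{-4}$, the graph $G[U_G(P)]$ has maximum degree at most $5p^{-1}\ln n$.
\end{lemma}

For $p=\sigma/n$, this bounds the \emph{number} of residual edges by $\Ot(n^2/\sigma)$. To use Lemma~\ref{lem:query}, we need the same bound on the total length of lists that were written before $P$ was drawn.

\section{Sample-and-Prune with Precomputed Lists}\label{sec:lists}

In this section $G=(V,E)$ is a static graph on $N\le n$ vertices, accessed by adjacency tests. Fix an integer $\sigma$ with $1\le\sigma\le\sqrt N$, and put
\begin{equation}\label{eq:params}
\delta:=\frac{\sigma}{N},\qquad p:=b\delta,\qquad S:=\frac{b^2N^2}{\sigma}.
\end{equation}

\begin{theorem}\label{thm:lists}
In $\Ot(N^2)$ time, a randomized algorithm constructs lists $\Gamma(v)\subseteq N_G(v)$ and a sampler. Each call to the sampler uses fresh randomness, takes $\Ot(\sigma^2)$ time, and returns an independent set $P$ of size at most $b\sigma$. Properties (i) and (ii) below always hold, and (iii) holds with high probability over the construction.
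\begin{enumerate}[label=(\roman*)]
\item For every edge $(u,v)$, we have $u\in\Gamma(v)$ or $v\in\Gamma(u)$.
\item For all distinct $u,v$, we have $\Pr(u\in P)\le p$ and $\Pr(u,v\in P)\le p^2$.
\item With probability at least $2/3$ over $P$, we have $\sum_{v\in U_G(P)}|\Gamma(v)|\le S$.
\end{enumerate}
\end{theorem}

Let $R:=\lceil\log_2N\rceil$, and note that $R+2\le3\ln n\le b/12$. The lists are determined by a \emph{labeling} $\ell:V\to\{0,\ldots,R\}$. Given $\ell$, define
\[
V_j:=\{v:\ell(v)=j\},\qquad
\Gamma(v):=\{u\in N_G(v):\ell(u)\ge\ell(v)\},\qquad
k_j:=\frac{2^jb}{\delta}.
\]
Property (i) holds for every labeling. Call a vertex $v$ \emph{overloaded} if $|\Gamma(v)|>N/2^{\ell(v)}$. We want a typical residual to contain at most $k_j$ vertices of each class $V_j$, and few overloaded vertices.

\subsection*{The Sampler}

The sampler is determined by the labeling and by an independent set $X$, which we call the \emph{seed}. Put $\lambda_v:=\delta\,\ell(v)$, and fix an order of $V$.

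\begin{mdframed}
$\Draw(\ell,X)$:
\begin{enumerate}
\item \emph{First pass.} Set $I:=X$. For each vertex $v$ in order, remove $v$ from $I$ if it is there, and toss a coin with heads probability $\lambda_v/(1+\lambda_v)$. If it shows heads and $v$ has no neighbor in the current set $I$, add $v$ to $I$.
\item \emph{Second pass.} Set $J:=\emptyset$. For each vertex $v$ in order, toss a coin with heads probability $\delta/(1+\delta)$. Call $v$ \emph{free} if it lies in $U_G(I\cup J)$ at this moment. If $v$ is free and the coin shows heads, add $v$ to $J$.
\item Return $(I,J)$.
\end{enumerate}
\end{mdframed}

The set $I\cup J$ is independent. Each of its vertices had a coin that showed heads, even if it belonged to $X$. The seed matters only because its vertices block their neighbors until they are removed.

The expected number of heads is at most $(R+1)\sigma$. By~\eqref{eq:chernoff}, there are at most $b\sigma$ heads except with probability $2^{-b}$. Only the vertices of $X$ and the vertices with heads need to be visited. So if $|X|\le b\sigma$, the classes $V_j$ are stored as arrays, and there are at most $b\sigma$ heads, then $\Draw$ takes $\Ot(\sigma^2)$ time.

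Define the \emph{hard-core weight} of a set $X\subseteq V$ by
\[
w_\ell(X):=\prod_{v\in X}\lambda_v\ \text{ if $X$ is independent},
\qquad w_\ell(X):=0\ \text{ otherwise}.
\]
For every labeling,
\begin{equation}\label{eq:total}
\sum_{X\subseteq V}w_\ell(X)\le(1+R\delta)^N\le e^{R\sigma}.
\end{equation}
The first pass is one sweep of heat-bath dynamics, and the next claim is the standard fact that it preserves these weights.

\begin{claim}\label{clm:sweep}
Let $K_\ell(X,I)$ be the probability that the first pass turns $X$ into $I$. For every $I$,
\[
\sum_{X\text{ independent}}w_\ell(X)K_\ell(X,I)=w_\ell(I).
\]
\end{claim}

\begin{proof}
It suffices to show that the step at a single vertex $v$ preserves $w_\ell$. Fix an independent set $A\subseteq V\setminus\{v\}$. If $v$ has a neighbor in $A$, then $A\cup\{v\}$ has weight zero and the step maps $A$ to itself. Otherwise the step divides the total weight $(1+\lambda_v)w_\ell(A)$ of $A$ and $A\cup\{v\}$ between them in the ratio $1:\lambda_v$. Both weights are unchanged.
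\end{proof}

The next claim says that any particular outcome of the second pass with a large residual is very unlikely.

\begin{claim}\label{clm:second}
Fix the result $I$ of the first pass, a label $j$ and a set $Y\subseteq V_j\setminus I$. Over the coins of the second pass,
\[
\Pr\big(J\cap V_j=Y\ \text{ and }\ |U_G(I\cup J)\cap V_j|>k_j\big)\le\delta^{|Y|}\,e^{-2^jb/2}.
\]
\end{claim}

\begin{proof}
Condition on the coins of the vertices outside $V_j$, and suppose that the event is still possible. The equality $J\cap V_j=Y$ prescribes the decision at every vertex of $V_j$, and the decision at every other vertex follows from its coin and the earlier decisions. So this equality determines the whole second pass. In particular it determines the set $F\supseteq Y$ of free vertices in $V_j$.

A vertex of the final residual was free at its turn, so $|F|>k_j$. The event requires heads on $Y$ and tails on $F\setminus Y$, which has probability $\delta^{|Y|}(1+\delta)^{-|F|}$. Since $\delta\le1$, we have $\ln(1+\delta)\ge\delta/2$. Hence $(1+\delta)^{-|F|}\le e^{-\delta k_j/2}=e^{-2^jb/2}$.
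\end{proof}

\subsection*{The Preprocessing Step}

We find $\ell$ and $X$ by running the sampler and repairing whatever goes wrong.

\begin{mdframed}
$\Pre(G,\sigma)$: Start with all labels $0$ and $X:=\emptyset$. Repeat the following \emph{trial} until $b$ consecutive trials pass, and then return $(\ell,X)$.
\begin{enumerate}
\item Let $(I,J):=\Draw(\ell,X)$, and compute $U:=U_G(I\cup J)$.
\item If $|U\cap V_j|>k_j$ for some $j$, take the smallest such $j$ and end the trial with the outcome \textbf{promote $j$}: set $X:=I\cup(J\cap V_j)$, and then raise the label of \emph{every} vertex of $V_j$ to $j+1$.
\item Otherwise, sample each vertex of $U$ with probability $\delta$. If some sampled vertex is overloaded, take the first such vertex $v$ and end the trial with the outcome \textbf{demote at $v$}: set $X:=I$, and set the label of every vertex of $\Gamma(v)$ to $0$.
\item Otherwise, the outcome is \textbf{pass}, and $\ell$ and $X$ are unchanged.
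\end{enumerate}
\end{mdframed}

Since $k_R\ge N$, class $R$ is never promoted, so the labels stay in range. The seed is always independent.

A \emph{transcript} $\pi$ is a possible sequence of outcomes of an initial segment of the trials. It records $j$ for each promotion and $v$ for each demotion, but it does not record the seeds. As $G$ is fixed, $\pi$ determines the current labeling $\ell_\pi$. The \emph{gain} $g(\pi)$ is the sum of $2^j$ over all outcomes ``promote $j$'' in $\pi$. We call promotions and demotions \emph{repairs}.

\begin{claim}\label{clm:repairs}
A transcript of gain $g$ contains at most $3g$ repairs.
\end{claim}

\begin{proof}
There are at most $g$ promotions. Consider
\[
\Psi:=\frac1N\sum_{v\in V}\big(2^{\ell(v)}-1\big),
\]
which starts at zero and is never negative. Promoting $j$ raises $\Psi$ by $2^j|V_j|/N\le2^j$.

Now consider a demotion at a vertex $v$ with label $i$. Since $N\ge|\Gamma(v)|>N/2^i$, we have $i\ge1$. More than $N/2^i$ vertices go from a label at least $i$ to label $0$, so $\Psi$ drops by more than $(2^i-1)/2^i\ge1/2$. Hence there are at most $2g$ demotions.
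\end{proof}

So a transcript of gain $g$ can be described with $O(g\log n)$ bits. We now show that its probability decays like $e^{-bg/2}$.

\begin{lemma}\label{lem:density}
Let $\mu_\pi(X)$ be the probability that the execution begins with the transcript $\pi$ and that the seed after these trials is $X$. Then
\[
\mu_\pi(X)\le e^{-b\,g(\pi)/2}\;w_{\ell_\pi}(X).
\]
\end{lemma}

\begin{proof}
We use induction on the length of $\pi$. For the empty transcript the seed is $\emptyset$, which has weight $1$.

Suppose the bound holds for $\pi$, and let $\pi'$ extend $\pi$ by one outcome. Write $\ell:=\ell_\pi$, $\ell':=\ell_{\pi'}$ and $a:=e^{-b\,g(\pi)/2}$. The new trial uses fresh coins. By Claim~\ref{clm:sweep}, the probability that the execution begins with $\pi$ and that the next first pass produces $I$ is at most
\begin{equation}\label{eq:after}
\sum_X\mu_\pi(X)K_\ell(X,I)\le a\,w_\ell(I).
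\end{equation}
Fix $X'$ with $\mu_{\pi'}(X')>0$. This set is independent. There are three cases.

\begin{itemize}[leftmargin=12pt]
\item \textbf{Case 1: pass.} The seed, the labeling and the gain do not change, and $\mu_{\pi'}(X')\le\mu_\pi(X')$.

\item \textbf{Case 2: demote at $v$.} The new seed is the result of the first pass, so $\mu_{\pi'}(X')\le a\,w_\ell(X')$ by~\eqref{eq:after}. The vertex $v$ was in the residual, so $X'$ contains no neighbor of $v$. Only neighbors of $v$ change their labels. Hence $w_\ell(X')=w_{\ell'}(X')$, and the gain is unchanged.

\item \textbf{Case 3: promote $j$.} Let $V_j$ be the class before the promotion. The new seed is the disjoint union of $I$ and $Y=J\cap V_j$. We sum over the choices of $Y$, using~\eqref{eq:after} and Claim~\ref{clm:second}:
\begin{align*}
\mu_{\pi'}(X')
&\le\sum_{Y\subseteq X'\cap V_j}a\,w_\ell(X'\setminus Y)\,\delta^{|Y|}\,e^{-2^jb/2}\\
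&=a\,e^{-2^jb/2}\prod_{v\in X'\setminus V_j}\lambda_v\prod_{v\in X'\cap V_j}(\lambda_v+\delta)\\
&=e^{-b\,g(\pi')/2}\,w_{\ell'}(X').
\end{align*}
The last equality holds because raising a label by one raises $\lambda_v$ by $\delta$.
\end{itemize}
This completes the induction.
\end{proof}

\begin{lemma}\label{lem:terminate}
With probability at least $1-2e^{-b/4}$, $\Pre$ makes fewer than $3\sigma$ repairs.
\end{lemma}

\begin{proof}
If it makes $3\sigma$ repairs, then by Claim~\ref{clm:repairs} the execution begins with a transcript that ends in a promotion and has gain $g\ge\sigma$.

Fix $g$. Such a transcript has at most $3g$ repairs. It is determined by giving, for each repair, its outcome (at most $N+R$ choices) and the number of passes just before it (at most $b$ choices). So there are at most
\[
\sum_{s=1}^{3g}\big(b(N+R)\big)^s\le n^{6g}
\]
such transcripts. By Lemma~\ref{lem:density} and~\eqref{eq:total}, each has probability at most $e^{R\sigma-bg/2}$. Since $R\sigma\le3g\ln n$ and $b\ge36\ln n$, the total probability is at most
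\[
\sum_{g\ge\sigma}e^{9g\ln n-bg/2}\le\sum_{g\ge1}e^{-bg/4}\le2e^{-b/4}.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:lists}}

Run $\Pre$. Abort if it makes $3\sigma$ repairs, if a call to $\Draw$ has more than $b\sigma$ heads, or if Step~3 samples more than $b\sigma$ vertices. In that case return the all-zero labeling and the empty seed. There are at most $3\sigma b$ trials. By Lemma~\ref{lem:terminate} and~\eqref{eq:chernoff}, with high probability we do not abort.

Each trial takes $\Ot(N\sigma)$ time. We compute $U$ by testing each vertex against $I\cup J$, and we compute $\Gamma(v)$ with $N$ tests for each vertex sampled in Step~3. All trials together take $\Ot(N\sigma^2)\le\Ot(N^2)$ time. Writing down the lists of the final labeling takes another $\Ot(N^2)$.

The sampler calls $\Draw(\ell,X)$ for the returned pair and outputs $P:=I\cup J$. If there are more than $b\sigma$ heads, it outputs $\emptyset$. Every call starts from the \emph{same} seed, so the outputs are independent and identically distributed. The seed has size at most $b\sigma$, which gives the time bound. We have already noted (i). For (ii), a vertex can be in $P$ only if one of its two coins shows heads. This has probability at most $(R+1)\delta\le p$, independently for different vertices.

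It remains to prove (iii). Call a pair $(\ell,X)$ \emph{good} if a trial started from it passes with probability at least $3/4$. At the start and after each repair, if the current pair is not good, then the next $b$ trials all pass with probability at most $(3/4)^b$. There are at most $3\sigma$ such moments before we stop or abort. So with high probability the returned pair is good.

Consider a trial from a good pair. If its residual contains more than $b/\delta$ overloaded vertices, then Step~3 misses all of them with probability at most $e^{-b}$. Hence, with probability at least $3/4-e^{-b}-2^{-b}\ge2/3$, a call to $\Draw$ has all of the following properties:
\begin{itemize}
\item it has at most $b\sigma$ heads;
\item its residual $U$ satisfies $|U\cap V_j|\le k_j$ for every $j$;
\item $U$ contains at most $b/\delta$ overloaded vertices.
\end{itemize}
For such a call,
\[
\sum_{v\in U}|\Gamma(v)|\le\sum_{j=0}^Rk_j\cdot\frac N{2^j}+\frac b\delta\cdot N=(R+2)\,\frac{bN^2}{\sigma}\le S.
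\]
This proves Theorem~\ref{thm:lists}.\qed

\section{Main Algorithm: $\Ot(n^{4/5})$ Time per Operation}\label{sec:main}

We now turn Theorem~\ref{thm:lists} into a dynamic algorithm.

\begin{theorem}\label{thm:tradeoff}
Let $\sigma$ be an integer with $1\le\sigma\le\sqrt n$. Suppose that, starting from the empty graph, an adaptive adversary makes $K$ updates and asks $q_t$ queries about $G_t$. There is an algorithm that is always correct and has total running time
\[
\Ot\Big(n+K\sigma^2+\sum_{t=0}^K\big(q_t\sigma+\min\{q_t^2,\,n^2/\sigma\}\big)\Big)
\]
plus an overhead. The overhead has expectation $\Ot(K+1)$, and it is zero with high probability if $K$ is polynomial in $n$. In particular, the amortized update time is $\Ot(\sigma^2)$ and the amortized query time is $\Ot(n/\sqrt\sigma)$.
\end{theorem}

The algorithm works in \emph{phases}. We describe one phase in a form that also serves Section~\ref{sec:sparse}. Let $G^\star$ be the graph at the start of the phase. We choose a \emph{core} $C$ of $N$ vertices, a number $d$ that bounds the degree in $G^\star$ of every vertex outside $C$, and an integer $1\le\sigma\le\sqrt N$. For Theorem~\ref{thm:tradeoff}, the core is the whole vertex set and $d=0$. Define $\delta,p,S$ by~\eqref{eq:params}, and put
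\[
T:=\Big\lceil\frac1{12p^2}\Big\rceil .
\]
The phase covers $G^\star$ and the next $T-1$ graphs. The $T$-th update starts a new phase.

\subsection*{The Preprocessing Step}

Apply Theorem~\ref{thm:lists} to $G^\star[C]$. The resulting sampler and lists $\Gamma$ stay fixed for the whole phase, and the sampler always runs on $G^\star[C]$. To answer its adjacency tests, we store the set of pairs on which the current graph differs from $G^\star$. Call the phase \emph{successful} if property (iii) holds. This happens with high probability, whatever occurred before the phase.

\subsection*{The Update Algorithm}

We maintain a list $L(v)$ for every vertex. For $v\in C$, it consists of $\Gamma(v)$ and the other endpoints of all edges inserted at $v$ during the phase. For $v\notin C$, it is the current adjacency list of $v$. This takes $\Ot(1)$ time per update. By property (i), every current edge appears in the list of one of its endpoints.

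For a graph $G_t$ of the phase and a set $P\subseteq C$, define
\[
\load_t(P):=\sum_{v\in C\cap U_{G_t}(P)}|\Gamma(v)|.
\]
At the start of the phase and after every update, we discard the previous independent set and all stored answers. We then choose a new independent set $P_t$ as follows.

\begin{mdframed}
$\Refresh(G_t)$: Make up to $b$ attempts. If none is accepted, return $\emptyset$.
\begin{enumerate}
\item Draw $P$ from the sampler. Reject if $P$ is not independent in $G_t$.
\item Form $Q$ by sampling each vertex of $C$ with probability $\delta$. Reject if $|Q|>b\sigma$.
\item Compute $Z:=\sum_{v\in Q\cap U_{G_t}(P)}|\Gamma(v)|$. If $Z\le4b^2N$, accept and return $P$. Otherwise reject.
\end{enumerate}
\end{mdframed}

The returned set $P_t$ is always independent in $G_t$. The lengths $|\Gamma(v)|$ are stored, and $P$ and $Q$ have size at most $b\sigma$, so $\Refresh$ takes $\Ot(\sigma^2)$ time.

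\begin{lemma}\label{lem:refresh}
Fix any history up to and including the update that creates $G_t$, and suppose that the current phase is successful. Then $\load_t(P_t)\le8S$ with high probability.
\end{lemma}

\begin{proof}
The history fixes the set $D$ of pairs on which $G_t$ and $G^\star$ differ, and $|D|\le T-1\le1/(12p^2)$. The coins of $\Refresh$ are tossed after $D$ is fixed, so it does not matter how the adversary chose $D$.

\begin{claim}\label{clm:attempt}
With probability at least $1/2$, a set $P$ drawn from the sampler is independent in $G_t$ and satisfies $\load_t(P)\le2S$.
\end{claim}

\begin{proof}
The set $P$ is independent in $G^\star$. By (ii), it contains both vertices of some pair in $D$ with probability at most $|D|p^2\le1/12$. If it does not, then it is independent in $G_t$.

A vertex of $U_{G_t}(P)\setminus U_{G^\star}(P)$ forms a pair of $D$ with some vertex of $P$. By (ii), the expected number of such vertices is at most $2|D|p\le1/(6p)$. By Markov's inequality there are at most $2/p$ of them, except with probability $1/12$. In that case they contribute at most $2N/p\le S$ to $\load_t(P)$.

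By (iii), the vertices of $C\cap U_{G^\star}(P)$ contribute at most $S$, except with probability $1/3$. The three failure probabilities add up to $1/2$.
\end{proof}

Given $P$, the variable $Z/N$ is a sum of independent $[0,1]$-valued variables. Since $\delta S=b^2N$, its mean is $b^2\cdot\load_t(P)/S$.

If $\load_t(P)\le2S$, then $Z\le4b^2N$ with probability at least $1/2$, by Markov's inequality. Also $|Q|>b\sigma$ with probability at most $2^{-b}$. By Claim~\ref{clm:attempt}, each attempt is therefore accepted with probability at least $1/4-2^{-b}\ge1/5$. All $b$ attempts are rejected with probability at most $(4/5)^b$.

If $\load_t(P)>8S$, then the mean of $Z/N$ exceeds $8b^2$. By~\eqref{eq:chernoff}, $P$ is then accepted with probability at most $e^{-b^2}$. So the lemma fails with probability at most $(4/5)^b+be^{-b^2}$.
\end{proof}

\subsection*{The Query Algorithm}

We answer the queries about $G_t$ by Lemma~\ref{lem:query}, using the set $P_t$, the lists $L$, the number $d$ and $B:=9S$. The cost of erasing its marks and stored answers at the next update is charged to their creation.

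\begin{lemma}\label{lem:phase}
A phase spends $\Ot(N^2)$ time on preprocessing and $\Ot(\sigma^2)$ time on each of its graphs, apart from queries. The $q_t$ queries about $G_t$ are always answered correctly, in $\Ot(q_t+n^2)$ time. For each fixed $t$, with high probability they take only
\[
\Ot\big(q_t(\sigma+d)+\min\{q_t^2,\,N^2/\sigma\}\big)
\]
time, no matter which queries are asked.
\end{lemma}

\begin{proof}
Only the last statement remains to be shown. The length of a phase is fixed before its coins are tossed, so the phase containing $t$ is successful with high probability. By Lemma~\ref{lem:refresh}, we may then assume that $\load_t(P_t)\le8S$.

At the start of the phase, each vertex outside $C$ has a list of length at most $d$. The insertions of the phase add at most $2(T-1)\le S$ entries to all lists together. Hence~\eqref{eq:budget} holds with $B=9S$. This condition does not depend on the queries, and the bound follows from Lemma~\ref{lem:query}.
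\end{proof}

\subsection*{Proof of Theorem~\ref{thm:tradeoff}}

Take $N=n$ and $d=0$ in every phase. In the first phase $G^\star$ is empty. There the all-zero labeling, the empty seed and empty lists already satisfy Theorem~\ref{thm:lists}, and setting them up takes $\Ot(n)$ time. We charge the preprocessing of each later phase to the $T$ updates before it. The charge per update is $\Ot(n^2/T)\le\Ot(n^2p^2)=\Ot(\sigma^2)$.

Lemma~\ref{lem:phase} now gives the stated running time, with an overhead of $\Ot(n^2)$ for each $t$ at which its last statement fails. Each $t$ fails with probability at most $n^{-c}$, where $c\ge2$ is as large as we like. Linearity of expectation and a union bound give the two claims about the overhead.

Finally, $\min\{q_t^2,n^2/\sigma\}\le q_tn/\sqrt\sigma$ and $\sigma\le n/\sqrt\sigma$. This gives the amortized query time.\qed

\medskip
With $\sigma:=\lfloor n^{2/5}\rfloor$, both updates and queries take $\Ot(n^{4/5})$ amortized time.

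\subsection*{Proof of Theorem~\ref{thm:batch}}

Put $\sigma:=\lfloor(n^2/\tau)^{1/3}\rfloor$, which lies in $[1,\sqrt n]$. After each batch, query all $n$ vertices and output those answered yes. By correctness, they form an MIS. By Theorem~\ref{thm:tradeoff}, the amortized cost of a batch is $\Ot(\tau\sigma^2+n\sigma+n^2/\sigma)$. Since $n\sigma\le n^2/\sigma=O(\tau\sigma^2)$, this is $\Ot(\sigma^2)=\Ot((n^2/\tau)^{2/3})$ per update.\qed

\section{An $\Ot(m^{4/9})$-Time Algorithm for Sparser Graphs}\label{sec:sparse}

In a sparser graph, vertices of low degree can afford to scan their adjacency lists. We therefore put only the vertices of highest degree in the core. In this section we take $m=1$ when the graph is empty.

\subsection*{The Preprocessing Step}

We keep the vertices in a search tree ordered by degree, at a cost of $\Ot(1)$ per update. When a phase starts with $m^\star$ edges, set
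\[
N:=\min\big\{n,\lceil(m^\star)^{5/9}\rceil\big\},\qquad\sigma:=\lfloor N^{2/5}\rfloor .
\]
Let $C$ consist of $N$ vertices of highest degree, which we find in $\Ot(N)$ time. If $N=n$, take $d:=0$. Otherwise take $d:=2m^\star/N$, which bounds the degree of every vertex outside $C$. The phase then proceeds as in Section~\ref{sec:main}. Its preprocessing takes $\Ot(N^2)$ time and does no work for the vertices outside $C$, whose lists are their adjacency lists.

\subsection*{Proof of Theorem~\ref{thm:main}}

Let $W:=\min\{n^{4/5},(m^\star)^{4/9}\}$, so that $N^{4/5}=\Theta(W)$. Both $\sigma^2$ and $N/\sqrt\sigma$ are $\Theta(W)$. We also have $d=O(W)$: if $N<n$, then $m^\star\le N^{9/5}$, and so $d\le2N^{4/5}$. By Lemma~\ref{lem:phase}, the phase spends $\Ot(W)$ amortized time per operation, apart from preprocessing and from the overhead of failures.

Since $N\le2(m^\star)^{5/9}$ and $\sigma\ge N^{2/5}/2$, we have
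\[
T-1\le\frac{N^2}{12b^2\sigma^2}\le\frac{N^{6/5}}{3b^2}\le\frac{m^\star}{2}.
\]
So $m=\Theta(m^\star)$ throughout the phase and at the start of the next one. In particular, $W=\Theta(\min\{n^{4/5},m^{4/9}\})$ for the current value of $m$, and the next core has size $\Theta(N)$. We charge the $\Ot(N^2)$ preprocessing time of the next phase to the $T$ updates before it. This adds $\Ot(N^2p^2)=\Ot(\sigma^2)=\Ot(W)$ per update. The first phase has $N=1$.

The answers are always correct by Lemma~\ref{lem:phase}. As in the proof of Theorem~\ref{thm:tradeoff}, the overhead of failures is $\Ot(1)$ per update in expectation, and it is zero with high probability on sequences of polynomial length. This proves Theorem~\ref{thm:main}.\qed

\end{document}
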